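\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\title{Disjoint union couplings for fermionic states and determinantal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
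Lyons asked whether the determinantal measures of two orthogonal subspaces can be coupled so that the two random sets are disjoint and their union has the determinantal law of the direct sum. We solve the version of this problem in which the first subspace is replaced by an arbitrary fermionic state. If the two sets and the complement of their union have sizes $r$, $d$ and $s$, then a coupling exists for all states if and only if $\min(r,d,s)\le 1$. The obstruction is a Bell-type inequality on six points. We also prove that a coupling always exists up to an error in the law of the second set, whose relative entropy is at most $\log\binom{r+d}{r}$. Consequently, any two determinantal measures with ordered Hermitian kernels on a countable set have a monotone coupling whose difference lies in the support of the determinantal measure of the difference of the kernels. Finally, we prove a second moment inequality which excludes, in the determinantal case, every obstruction of the two-valued kind found here. Lyons' original question remains open.
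\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents}

\section{Introduction}

\subsection*{Introduction}
Determinantal measures were introduced by Macchi \cite{Ma} to describe the positions of free fermions. They also govern uniform spanning trees \cite{BP}, spanning forests of infinite graphs \cite{BLPS} and planar bipartite dimer models \cite{Ke}. On a finite set $E$, each subspace $H\subseteq\C^E$ defines such a measure $\PP^H$ on the subsets of $E$ of size $\dim H$. Lyons \cite{Ly1} developed their theory through the exterior algebra: $\PP^H$ is given by the squared moduli of the coordinates of a unit multivector $\xi_H$. A survey can be found in \cite{Ly2}.

A basic theorem of \cite{Ly1} states that if $H_1\subseteq H$, then $\PP^{H}$ stochastically dominates $\PP^{H_1}$. Borcea, Br\"and\'en and Liggett \cite{BBL} extended it to all ordered Hermitian kernels. By Strassen's theorem \cite{St}, one can therefore sample $A\sim\PP^{H_1}$ and add a disjoint set $B$ so that $A\cup B\sim\PP^H$. Now write $H=H_1\oplus H_2$ as an orthogonal sum. Lyons asked in \cite[Section 10]{Ly1} whether one can also arrange that $B\sim\PP^{H_2}$, and reported numerical evidence for a positive answer. Such a law for $(A,B)$ is called a \emph{disjoint union coupling}. With $H_3=H^\perp$, the question takes a symmetric form: is there a random partition of $E$ into three blocks with laws $\PP^{H_1}$, $\PP^{H_2}$ and $\PP^{H_3}$?

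In every monotone coupling, each point belongs to $B$ with the required probability. This answers the question when one of the three subspaces has dimension at most one. A related coupling with one added point appears in the work of M{\o}ller and O'Reilly on Palm measures \cite{MO}. In higher dimension, stochastic domination does not even guarantee that $B$ takes values which are possible under $\PP^{H_2}$, and we know of no general result which does.

Stochastic domination holds in a wider setting. Let $\xi$ be any homogeneous unit multivector over $H_2^\perp$. Physically, $\xi$ is a state of possibly interacting fermions in which the modes of $H_2$ are empty, and $\xi\wedge\xi_{H_2}$ is obtained by filling these modes. Wedging with $\xi_{H_2}$ is a contraction, and it preserves the multivectors supported on a given increasing event. Hence the law of the positions in the state $\xi\wedge\xi_{H_2}$ dominates the law in the state $\xi$. We are thus led to ask Lyons' question for all $\xi$. This extension is our own formulation, and it is the problem that we settle.

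\subsection*{Brief description of our results}
Our analytic result constructs, for every $\xi$, a monotone coupling in which the relative entropy of $B$ with respect to $\PP^{H_2}$ is bounded in terms of the norm of the wedge product. The proof combines convex duality with the three lines theorem. In particular, $B$ can be kept in the support of $\PP^{H_2}$, and the coupling is exact whenever the relevant norm equals one.

Our probabilistic result shows that an error is unavoidable for general $\xi$ as soon as all three blocks have at least two points. The smallest counterexample consists of two entangled groups of three sites. The argument follows the pattern of Bell's theorem \cite{Be}, and the inequality between residues that it uses is of the type introduced in \cite{CGLMP,AGG}.

Our algebraic result is specific to determinantal measures. The Laplace expansion of a determinant provides a signed solution of Lyons' problem, which is a quasiprobability in the spirit of Kirkwood and Dirac \cite{Ki,Di}. We prove that it assigns a nonnegative variance to every sum of functions of the three blocks.

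We do not settle Lyons' question for subspaces. We prove it for a family in which all three dimensions are unbounded, and we prove its consequence on supports in full generality. Our counterexample shows that a complete proof must use that $\xi_{H_1}$ is decomposable, although stochastic domination does not require this.

\subsection{Organization of the paper}
Section \ref{sec:main} contains the definitions and precise statements. Section \ref{sec:algebra} estimates wedge products and proves the second moment inequality. In Section \ref{sec:prob}, we construct the counterexample and derive the consequences of the entropy bound. That bound is proved in Section \ref{sec:proof}, independently of Section \ref{sec:prob}.

\section{Formulation of the main results}\label{sec:main}

\subsection{Notations}
Unless stated otherwise, $E$ is an ordered set with $n\ge1$ elements. Hermitian products are linear in the second variable. The exterior algebra $\Lambda(\C^E)$ has the orthonormal basis $(e_A)_{A\subseteq E}$, where $e_A$ is the ordered wedge product of the standard basis vectors indexed by $A$. For a multivector $\alpha=\sum_A\alpha(A)e_A$ and a function $\varphi$ on subsets, we write
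\[
\varphi\alpha=\sum_A\varphi(A)\alpha(A)e_A .
\]
A unit multivector $\alpha$ defines the probability measure $\mu_\alpha(A)=|\alpha(A)|^2$, with expectation $\EE_\alpha$.

For a subspace $H$, let $\xi_H$ be the wedge product of an orthonormal basis of $H$. It is well defined up to a phase, and $\PP^H=\mu_{\xi_H}$. The sets $B$ with $\xi_H(B)\ne0$ are the \emph{bases} of $H$, and they form a family $\mathcal B(H)$. More generally, for a Hermitian matrix $0\le Q\le I$, the determinantal measure $\PP^Q$ is the law of a random set which contains each $T\subseteq E$ with probability $\det(Q_{xy})_{x,y\in T}$. If $Q$ is the orthogonal projection onto $H$, then $\PP^Q=\PP^H$, and the complement of the random set has law $\PP^{H^\perp}$ \cite{Ly1}.

The relative entropy is $D(\rho\,\|\,\mu)=\sum_B\rho(B)\log(\rho(B)/\mu(B))$. It is infinite if $\rho$ charges a point that $\mu$ does not.

\subsection{Definitions}

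\subsubsection{The defect of a pair}

\begin{definition}\label{def:defect}
A \emph{pair of type $(r,d,s)$} consists of a subspace $K\subseteq\C^E$ of dimension $d$ and a unit vector $\xi\in\Lambda^r(K^\perp)$, where $n=r+d+s$. Let $\mathcal M(\xi,K)$ be the set of laws $\pi$ of two disjoint random sets $(A,B)$ such that
\[
A\sim\mu_\xi,\qquad A\cup B\sim\mu_{\xi\wedge\xi_K}.
\]
Denote by $\pi_B$ the law of $B$. The \emph{defect} of the pair is
\[
\delta(\xi,K)=\inf_{\pi\in\mathcal M(\xi,K)}D(\pi_B\,\|\,\PP^K).
\]
A \emph{disjoint union coupling} is an element $\pi\in\mathcal M(\xi,K)$ with $\pi_B=\PP^K$.
\end{definition}

The set $\mathcal M(\xi,K)$ is compact and relative entropy is lower semicontinuous, so a finite defect is attained. In particular, a disjoint union coupling exists if and only if the defect vanishes. Lyons' question asks whether $\delta(\xi_{H_1},H_2)=0$ whenever $H_1\perp H_2$.

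\subsubsection{Norms of the wedge product}

\begin{definition}\label{def:lambda}
For $n=r+d+s$, let $\lambda(r,d,s)$ be the maximum of $\|\alpha\wedge\beta\|^2$ over unit vectors $\alpha\in\Lambda^r(\C^E)$ and $\beta\in\Lambda^d(\C^E)$. If $\dim K=d$, let $\lambda_r(K)$ be the same maximum with $\beta$ required to be supported on $\mathcal B(K)$.
\end{definition}

\begin{proposition}\label{prop:lambda}
The following statements hold.
\begin{enumerate}
\item We have $1\le\lambda_r(K)\le\lambda(r,d,s)\le\binom{r+d}{r}$.
\item The constant $\lambda(r,d,s)$ is symmetric in its arguments, and equals $1$ if $\min(r,d,s)\le1$.
\item Let $S_0,\dots,S_k\subseteq E$ be pairwise disjoint, and let $K=L_0\oplus\dots\oplus L_k$ with $L_j\subseteq\C^{S_j}$. If $\dim L_0\le1$ and $\dim L_j=|S_j|-1$ for $j\ge1$, then $\lambda_r(K)=1$.
\end{enumerate}
\end{proposition}

The proof is given in Section \ref{sec:wedge}.

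\subsection{Main results}

\subsubsection{Analytic results}

\begin{theorem}\label{thm:entropy}
Every pair $(\xi,K)$ of type $(r,d,s)$ satisfies
\[
\delta(\xi,K)\le\log\lambda_r(K).
\]
In particular, there is a coupling in $\mathcal M(\xi,K)$ for which $B$ is almost surely a base of $K$.
\end{theorem}

It follows that Lyons' question has a positive answer whenever one of the three subspaces is as in Proposition \ref{prop:lambda}(3). For instance, that subspace may be spanned by any number of vectors with disjoint supports, provided that at most one of the supports has more than two points. The other two subspaces are unrestricted.

Theorem \ref{thm:entropy} also applies to kernels which are not projections, and its statement on supports extends to infinite sets.

\begin{corollary}\label{cor:kernels}
Let $E$ be finite or countable, and let $Q_1,Q_2,Q_3$ be positive operators on $\ell^2(E)$ with sum $I$. There are disjoint random sets $A,B\subseteq E$ such that
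\[
A\sim\PP^{Q_1},\qquad A\cup B\sim\PP^{Q_1+Q_2},
\]
and $B$ lies almost surely in the support of $\PP^{Q_2}$ for the product topology. If $E$ is finite and $r_j$ is the rank of $Q_j$, one can moreover require
\[
D(\pi_B\,\|\,\PP^{Q_2})\le\log\lambda(r_1,r_2,r_3).
\]
\end{corollary}

For example, the kernels of the free and wired spanning forests differ by the projection onto the gradients of harmonic Dirichlet functions \cite{BLPS}. The wired forest can thus be placed inside the free one so that the additional edges form a configuration in the support of the determinantal measure of that projection.

\subsubsection{Probabilistic results}
The next theorem determines the types for which the extended problem has a positive answer.

\begin{theorem}\label{thm:types}
Every pair of type $(r,d,s)$ has a disjoint union coupling if and only if $\min(r,d,s)\le1$. More precisely,
\begin{equation}\label{eq:twosided}
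\frac1{84}\left\lfloor\frac{\min(r,d,s)}2\right\rfloor\le\sup\delta(\xi,K)\le\log\lambda(r,d,s),
\end{equation}
where the supremum runs over the pairs of type $(r,d,s)$.
\end{theorem}

When $r$, $d$ and $s$ are comparable and at least two, both sides of \eqref{eq:twosided} are of order $n$. In this range the bound $\log\lambda(r,d,s)$ is therefore optimal for general states, up to a constant factor.

\subsubsection{Algebraic results}
Let $\C^E=H_1\oplus H_2\oplus H_3$ be an orthogonal decomposition. Write $\xi_j=\xi_{H_j}$, with phases chosen so that $\xi_1\wedge\xi_2\wedge\xi_3=e_E$. Let $\mathcal P$ be the set of partitions $\mathbf A=(A_1,A_2,A_3)$ of $E$ with $A_j\in\mathcal B(H_j)$ for each $j$. Define a sign by $e_{A_1}\wedge e_{A_2}\wedge e_{A_3}=\varepsilon(\mathbf A)e_E$. The \emph{Laplace weight} of $\mathbf A$ is
\[
q(\mathbf A)=\re\big(\varepsilon(\mathbf A)\,\xi_1(A_1)\xi_2(A_2)\xi_3(A_3)\big).
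\]
These weights may be negative. We call a function \emph{additive} if it has the form
\[
f(\mathbf A)=f_1(A_1)+f_2(A_2)+f_3(A_3)
\]
with real $f_j$, and we then set $\langle f\rangle=\sum_j\EE_{\xi_j}f_j$.

\begin{theorem}\label{thm:variance}
The signed measure $q$ has marginals $\PP^{H_1}$, $\PP^{H_2}$ and $\PP^{H_3}$. Moreover, every additive function satisfies
\[
\sum_{\mathbf A\in\mathcal P}q(\mathbf A)f(\mathbf A)^2\ge\langle f\rangle^2 .
\]
\end{theorem}

Let $\Delta$ be the polytope whose vertices are the triples of point masses at $A_1$, $A_2$ and $A_3$, for $\mathbf A\in\mathcal P$. Lyons' question asks whether $(\PP^{H_1},\PP^{H_2},\PP^{H_3})\in\Delta$. A polytope is \emph{two-level} if the affine function defining any of its facets takes only two values on the vertices. The passage from sums of squares to two-level polytopes in the next statement follows Gouveia, Parrilo and Thomas \cite{GPT}.

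\begin{corollary}\label{cor:twolevel}
If an additive function takes its values on $\mathcal P$ in a set $\{u,v\}$ with $u\le v$, then $u\le\langle f\rangle\le v$. In particular, if $\Delta$ is two-level, then $\PP^{H_1}$ and $\PP^{H_2}$ have a disjoint union coupling.
\end{corollary}

\section{Wedge products and Laplace weights}\label{sec:algebra}

\subsection{Estimates for the wedge product}\label{sec:wedge}
We begin with a standard fact.

\begin{lemma}\label{lem:proj}
Let $K$ be a subspace, and let $\Pi$ be the orthogonal projection of $\Lambda(\C^E)$ onto $\Lambda(K^\perp)$. For all multivectors $\alpha,\alpha'$,
\[
\langle\alpha\wedge\xi_K,\alpha'\wedge\xi_K\rangle=\langle\Pi\alpha,\Pi\alpha'\rangle .
\]
\end{lemma}

\begin{proof}
Complete an orthonormal basis of $K$ to one of $\C^E$, and use the induced basis of the exterior algebra. Wedging with $\xi_K$ kills the basis elements which have a factor in $K$. It sends the others to distinct basis elements, up to phases.
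\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lambda}]
(1) The first inequality follows by taking $\beta=\xi_K$ and $\alpha\in\Lambda^r(K^\perp)$. The second holds by definition. For the third, the Cauchy--Schwarz inequality gives
\[
|(\alpha\wedge\beta)(C)|^2\le\binom{r+d}{r}\sum_{A\sqcup B=C}|\alpha(A)|^2|\beta(B)|^2,
\]
and we sum over $C$.

(2) The constant $\lambda(r,d,s)$ is also the maximum of $\|\alpha\wedge\beta\wedge\gamma\|^2$ over unit vectors of degrees $r,d,s$. It is therefore symmetric, and we may assume $d\le1$. Every unit vector $\beta$ of degree $d$ is then of the form $\xi_K$, up to a phase, so Lemma \ref{lem:proj} applies.

(3) We prove by induction on $k$ that $\|\alpha\wedge\beta\|\le\|\alpha\|\|\beta\|$ for every homogeneous $\alpha$ and every $\beta$ supported on $\mathcal B(K)$. The case $k=0$ follows from (2). For $k\ge1$, put $S=S_k$ and $K'=L_0\oplus\dots\oplus L_{k-1}$. A base of $K$ is the union of a base of $K'$ and a set $S\setminus\{x\}$. We can thus write
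\[
\beta=\sum_{x\in S}e_{S\setminus\{x\}}\wedge\beta_x,\qquad
\alpha=\sum_{U\subseteq S}e_U\wedge\alpha_U,
\]
where $\beta_x$ is supported on $\mathcal B(K')$ and $\alpha_U\in\Lambda(\C^{E\setminus S})$. Only the terms with $U\subseteq\{x\}$ contribute to the product. Sorting them by their intersection with $S$, we obtain
\[
\|\alpha\wedge\beta\|^2
=\sum_{x\in S}\|\alpha_\emptyset\wedge\beta_x\|^2+\Big\|\sum_{x\in S}\pm\,\alpha_{\{x\}}\wedge\beta_x\Big\|^2 .
\]
By the induction hypothesis and the Cauchy--Schwarz inequality, this is at most
\[
\Big(\|\alpha_\emptyset\|^2+\sum_{x\in S}\|\alpha_{\{x\}}\|^2\Big)\sum_{x\in S}\|\beta_x\|^2\le\|\alpha\|^2\|\beta\|^2 .\qedhere
\]
\end{proof}

\begin{remark}
The constant $\lambda(r,d,s)$ is the largest possible eigenvalue of the $d$-particle reduced density matrix of $r+d$ fermions in $n$ modes, normalized to have trace $\binom{r+d}{d}$. For even $r$ and $s$, Yang \cite{Ya} proved
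\[
\lambda(r,2,s)=\frac{(r+2)(s+2)}{2n}.
\]
For three planes in $\C^6$, which is the first case of Lyons' question not covered by stochastic domination, the defect is thus at most $\log(4/3)$.
\end{remark}

\subsection{Second moments of the Laplace weights}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
Put $r_j=\dim H_j$. For $\alpha_j\in\Lambda^{r_j}(\C^E)$, define $t$ by
\[
\alpha_1\wedge\alpha_2\wedge\alpha_3=t(\alpha_1,\alpha_2,\alpha_3)\,e_E .
\]
For real functions $\varphi_1,\varphi_2,\varphi_3$, expansion in the standard basis gives
\begin{equation}\label{eq:qt}
\sum_{\mathbf A\in\mathcal P}q(\mathbf A)\prod_{j=1}^3\varphi_j(A_j)=\re t(\varphi_1\xi_1,\varphi_2\xi_2,\varphi_3\xi_3).
\end{equation}
We evaluate the right-hand side in a second orthonormal basis of the exterior algebra, induced by orthonormal bases of $H_1$, $H_2$ and $H_3$. In this basis one sees that $t(\alpha,\xi_2,\xi_3)=\langle\xi_1,\alpha\rangle$, and likewise in the other two positions. Together with \eqref{eq:qt}, this proves the statement on marginals.

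In particular, $\sum q=1$ and $\sum qf=\langle f\rangle$. The difference $\sum qf^2-\langle f\rangle^2$ is therefore unchanged when constants are added to the $f_j$. We may assume that each $f_j$ has mean zero, so that $\zeta_j=f_j\xi_j$ is orthogonal to $\xi_j$. By \eqref{eq:qt},
\begin{equation}\label{eq:square}
\sum_{\mathbf A}q(\mathbf A)f(\mathbf A)^2=\sum_{j}\|\zeta_j\|^2
+2\re\big(t(\zeta_1,\zeta_2,\xi_3)+t(\zeta_1,\xi_2,\zeta_3)+t(\xi_1,\zeta_2,\zeta_3)\big).
\end{equation}
For $k\ne j$, let $\zeta_{jk}$ be the orthogonal projection of $\zeta_j$ onto $\Lambda^{r_j}(H_j\oplus H_k)$. If $\{j,k,l\}=\{1,2,3\}$, then $\Lambda^{r_j}(H_j\oplus H_k)$ and $\Lambda^{r_j}(H_j\oplus H_l)$ are spanned by elements of the second basis, and their only common basis element is $\xi_j$. Since $\zeta_j\perp\xi_j$,
\begin{equation}\label{eq:bessel}
\|\zeta_{jk}\|^2+\|\zeta_{jl}\|^2\le\|\zeta_j\|^2 .
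\end{equation}
Next, $t(\zeta_1,\zeta_2,\xi_3)=t(\zeta_{12},\zeta_{21},\xi_3)$. In this expression, each basis element of $\Lambda^{r_1}(H_1\oplus H_2)$ is paired only with the complementary basis element of $\Lambda^{r_2}(H_1\oplus H_2)$. Hence
\[
|t(\zeta_1,\zeta_2,\xi_3)|\le\|\zeta_{12}\|\,\|\zeta_{21}\|,
\]
and the other two cross terms are bounded in the same way. Inserting these bounds and \eqref{eq:bessel} into \eqref{eq:square} gives
\[
\sum_{\mathbf A}q(\mathbf A)f(\mathbf A)^2\ge\sum_{j<k}\big(\|\zeta_{jk}\|-\|\zeta_{kj}\|\big)^2\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twolevel}]
We have $(f-u)(f-v)=0$ on $\mathcal P$. Summing against $q$ and applying Theorem \ref{thm:variance}, we get $(\langle f\rangle-u)(\langle f\rangle-v)\le0$, which is the first claim.

The triple $(\PP^{H_1},\PP^{H_2},\PP^{H_3})$ is the affine combination of the vertices of $\Delta$ with coefficients $q$, so it lies in the affine hull of $\Delta$. An affine function restricts to an additive function $f$ on the vertices, and takes the value $\langle f\rangle$ at this triple. If $\Delta$ is two-level, the first claim shows that the triple satisfies every facet inequality.
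\end{proof}

\section{Application to couplings}\label{sec:prob}

In this section we prove Theorem \ref{thm:types} and Corollary \ref{cor:kernels}, assuming Theorem \ref{thm:entropy}.

\subsection{A counterexample on six points}\label{sec:six}
Let $E=\{a_j,b_j:j\in\Z/3\Z\}$, and identify each point with its basis vector. With $\omega=e^{2\pi\ii/3}$, the vectors
\[
\hat a_p=\frac1{\sqrt3}\sum_j\omega^{pj}a_j,\qquad
\hat b_p=\frac1{\sqrt3}\sum_j\omega^{pj}b_j,\qquad p=0,1,2,
\]
form an orthonormal basis. Consider the following pair of type $(2,2,2)$:
\begin{equation}\label{eq:pair}
K_*=\operatorname{span}(\hat a_0,\hat b_0),\qquad
\xi_*=\frac1{\sqrt2}\big(\hat a_1\wedge\hat b_2-\ii\,\hat a_2\wedge\hat b_1\big).
\end{equation}
We call a set $\{a_j,b_k\}$ \emph{balanced}, and we call $j-k\in\Z/3\Z$ its \emph{offset}. For $x\in\Z/3\Z$, let $\chi(x)$ be the representative of $x$ in $\{-1,0,1\}$, and let $\kappa(x)$ be the representative of $-x$ in $\{0,1,2\}$.

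\begin{proposition}\label{prop:six}
Under every $\pi\in\mathcal M(\xi_*,K_*)$, the set $B$ is balanced and its offset $Y$ satisfies
\[
\EE_\pi\,\kappa(Y)\ge\frac2{\sqrt3}.
\]
Under $\PP^{K_*}$, the same expectation equals $1$. Moreover, $\delta(\xi_*,K_*)\ge1/84$.
\end{proposition}

For the proof we need the two prescribed marginals.

\begin{lemma}\label{lem:laws}
The measure $\mu_{\xi_*}$ is supported on the balanced sets, and gives mass
\begin{equation}\label{eq:mass}
\frac{2+\sqrt3\,\chi(x)}{18}
\end{equation}
to each balanced set of offset $x$. The complement of a sample of $\mu_{\xi_*\wedge\xi_{K_*}}$ has the same law.
\end{lemma}

\begin{proof}
Let $x=j-k$. The coefficient of $a_j\wedge b_k$ in $\xi_*$ is
\[
c(x)=\frac{\omega^x-\ii\,\omega^{-x}}{3\sqrt2}.
\]
Since $|\omega^x-\ii\omega^{-x}|^2=|1-\ii\omega^x|^2=2+\sqrt3\,\chi(x)$, we obtain \eqref{eq:mass}. Next,
\[
\xi_*\wedge\hat a_0\wedge\hat b_0
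=-\frac1{\sqrt2}\big(\hat a_1\wedge\hat a_0\wedge\hat b_2\wedge\hat b_0-\ii\,\hat a_2\wedge\hat a_0\wedge\hat b_1\wedge\hat b_0\big).
\]
We have
\[
\hat a_p\wedge\hat a_0=\frac{\omega^p-\omega^{2p}}3\sum_j\omega^{pj}\,a_{j+1}\wedge a_{j+2},
\]
and the same formula holds for the vectors $\hat b_p$. As $(\omega-\omega^2)(\omega^2-\omega)=3$, the coefficient of $a_{j+1}\wedge a_{j+2}\wedge b_{k+1}\wedge b_{k+2}$ is $-c(x)$. The complement of the corresponding set is $\{a_j,b_k\}$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:six}]
Let $(A,B)\sim\pi$ and $C=E\setminus(A\cup B)$. By Lemma \ref{lem:laws}, the sets $A$ and $C$ are balanced, and hence so is $B$. Denote the offsets of $A,B,C$ by $X,Y,W$. The three sets use every point once, so
\[
X+Y+W\equiv0\pmod3 .
\]
The integer $\kappa(Y)-\chi(X)-\chi(W)$ is therefore divisible by $3$. It lies between $-2$ and $4$, and thus
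\begin{equation}\label{eq:bell}
\kappa(Y)-\chi(X)-\chi(W)\in\{0,3\}.
\end{equation}
There are three balanced sets of each offset, so \eqref{eq:mass} gives
\[
\EE_\pi\,\chi(X)=\EE_\pi\,\chi(W)=\frac1{\sqrt3}.
\]
Taking expectations in \eqref{eq:bell} proves the first claim. The measure $\PP^{K_*}$ is uniform on the balanced sets, which gives the second.

Since $0\le\kappa\le2$, the total variation distance between $\pi_B$ and $\PP^{K_*}$ is at least $\frac12(\frac2{\sqrt3}-1)$. By Pinsker's inequality, the relative entropy is at least twice the square of this distance. Hence
\[
D(\pi_B\,\|\,\PP^{K_*})\ge\frac12\Big(\frac2{\sqrt3}-1\Big)^2=\frac1{6(7+4\sqrt3)}>\frac1{84}.\qedhere
\]
\end{proof}

\subsection{General types}

\begin{proof}[Proof of Theorem \ref{thm:types}]
The upper bound in \eqref{eq:twosided} follows from Theorem \ref{thm:entropy}. For the lower bound, put $N=\lfloor\min(r,d,s)/2\rfloor$. Partition $E$ into $N$ copies of the six-point set and three further sets $R,T,S$ of sizes $r-2N$, $d-2N$ and $s-2N$. Let $\xi$ be the wedge product of $e_R$ and the $N$ copies of $\xi_*$. Let $K$ be the sum of $\C^T$ and the $N$ copies of $K_*$. This is a pair of type $(r,d,s)$.

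The measures $\mu_\xi$, $\PP^K$ and $\mu_{\xi\wedge\xi_K}$ are products over the parts. Therefore any $\pi\in\mathcal M(\xi,K)$ restricts on each copy to an element of $\mathcal M(\xi_*,K_*)$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Proposition \ref{prop:six} thus gives $\delta(\xi,K)\ge N/84$.

The first assertion follows from \eqref{eq:twosided} and Proposition \ref{prop:lambda}(2).
\end{proof}

\subsection{General kernels}

\begin{proof}[Proof of Corollary \ref{cor:kernels}]
Suppose first that $E$ is finite. We use Naimark's dilation. Let $H_j=\ran Q_j$ and form the external orthogonal sum $\mathcal H=H_1\oplus H_2\oplus H_3$. The map
\[
\C^E\to\mathcal H,\qquad v\mapsto\big(Q_1^{1/2}v,\,Q_2^{1/2}v,\,Q_3^{1/2}v\big)
\]
is an isometry. Complete the image of the standard basis to an orthonormal basis of $\mathcal H$, indexed by a set $E'\supseteq E$. The projections onto $H_1$, $H_2$ and $H_1\oplus H_2$ then have $Q_1$, $Q_2$ and $Q_1+Q_2$ as their submatrices indexed by $E$. Apply Theorem \ref{thm:entropy} to $(\xi_{H_1},H_2)$ on $E'$, and intersect both random sets with $E$. Relative entropy does not increase under this operation, so all the claims follow.

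If $E$ is infinite, let $E_1\subseteq E_2\subseteq\cdots$ be finite sets with union $E$. Apply the finite case to the compressions of the $Q_j$ to $E_k$, and take a weak subsequential limit of the resulting laws. In the limit, $A$ and $B$ are disjoint, and $A$ and $A\cup B$ have the required laws. A cylinder event which is null for $\PP^{Q_2}$ is null for $B$ for all large $k$, and hence in the limit. The complement of the support of $\PP^{Q_2}$ is a countable union of such events.
\end{proof}

\subsection{Example}
The law $\mu_{\xi_*}$ is a conditioned determinantal measure. We describe what happens when the conditioning is removed. In the notation of Section \ref{sec:six}, let
\[
H_1=\operatorname{span}(\hat a_1+\hat b_1,\ \hat a_2-\ii\hat b_2),\qquad H_2=K_*,\qquad H_3=(H_1\oplus H_2)^\perp .
\]
Then
\[
\xi_{H_1}=\frac12\,\hat a_1\wedge\hat a_2-\frac\ii2\,\hat b_1\wedge\hat b_2-\frac\ii{\sqrt2}\,\xi_* .
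\]
A sample of $\PP^{H_1}$ is thus a uniform pair of points $a_j$ with probability $1/4$, a uniform pair of points $b_j$ with probability $1/4$, and a sample of $\mu_{\xi_*}$ with probability $1/2$. Wedging with $\xi_{K_*}$ and using Lemma \ref{lem:laws}, we find $\PP^{H_3}=\PP^{H_1}$.

In any random partition with these three marginals, $A_2$ is balanced, and $A_1$ is balanced exactly when $A_3$ is. Conditionally on this last event, the law of $(A_1,A_2)$ belongs to $\mathcal M(\xi_*,K_*)$. By Proposition \ref{prop:six}, the block $A_2$ cannot be independent of the event that $A_1$ is balanced.

A disjoint union coupling nevertheless exists. First, every triple of offsets with sum zero comes from a partition into balanced sets. Indeed, give the three blocks the $a$-indices $(0,1,2)$. The resulting $b$-indices have sum zero, so they are all distinct or all equal. In the second case, the $a$-indices $(0,2,1)$ make them distinct.

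With probability $1/2$, choose $X$ and $W$ independently, each distributed as the offset under $\mu_{\xi_*}$. Take a partition with offsets $(X,-X-W,W)$, and add a common uniform element of $\Z/3\Z$ to all indices. In this case the offset of $A_2$ equals $0,1,2$ with probabilities $\frac16,\frac5{12},\frac5{12}$.

With the remaining probability $1/2$, choose the offset of $A_2$ with probabilities $\frac12,\frac14,\frac14$, and choose $A_2$ uniformly with that offset. Assign the two other points $a_j$ to one of $A_1,A_3$ and the two other points $b_j$ to the other, in uniformly random order. The offset of $A_2$ is then uniform overall, and all three blocks have the required laws.

\begin{remark}
The obstruction \eqref{eq:bell} is an additive function with two values. By Corollary \ref{cor:twolevel}, a counterexample to Lyons' question could only be certified by an additive function which takes at least three values on $\mathcal P$.
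\end{remark}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:proof}

Fix a pair $(\xi,K)$ of type $(r,d,s)$, and write
\[
\eta=\xi_K,\qquad\psi=\xi\wedge\eta,\qquad\lambda=\lambda_r(K).
\]
By Lemma \ref{lem:proj}, $\psi$ is a unit vector. Let $\Omega$ be the set of pairs $(A,B)$ of disjoint sets with $|A|=r$ and $B\in\mathcal B(K)$. We first prove the inequality which is dual to Theorem \ref{thm:entropy}, and then obtain the coupling by a separation argument.

\subsection{The dual inequality}

\begin{proposition}\label{prop:dual}
Let $g$, $h$ and $m$ be real functions on the sets of size $r$, on the sets of size $r+d$ and on $\mathcal B(K)$, respectively. Suppose that
\begin{equation}\label{eq:potential}
h(A\cup B)-g(A)\le m(B)\qquad\text{for all }(A,B)\in\Omega .
\end{equation}
Then
\[
\EE_\psi h-\EE_\xi g\le\log\lambda+\log\EE_\eta e^m .
\]
\end{proposition}

For $(A,B)\in\Omega$, define a sign by $e_A\wedge e_B=\varepsilon(A,B)e_{A\cup B}$. We introduce the entire functions
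\begin{equation}\label{eq:G}
G(z,w)=\sum_{(A,B)\in\Omega}\varepsilon(A,B)\,\xi(A)\,\eta(B)\,\overline{\psi(A\cup B)}\;
e^{z(h(A\cup B)-g(A)-m(B))}\,e^{w\,m(B)}
\end{equation}
and $F(z)=G(z,z)$. The proof of Proposition \ref{prop:dual} rests on two lemmas. Lemma \ref{lem:axis} describes $F$ on the imaginary axis and uses that $\eta$ is decomposable. Lemma \ref{lem:line} bounds $F$ on a second vertical line and uses \eqref{eq:potential}.

\begin{lemma}\label{lem:axis}
We have $F(0)=1$ and $F'(0)=\EE_\psi h-\EE_\xi g$. Moreover, $|F(\ii y)|\le1$ for all $y\in\R$.
\end{lemma}

\begin{proof}
The function $m$ cancels from $G(z,z)$, so
\[
F(z)=\big\langle e^{\bar zh}\psi,\ (e^{-zg}\xi)\wedge\eta\big\rangle .
\]
Thus $F(0)=1$ and
\[
F'(0)=\langle h\psi,\psi\rangle-\langle\xi\wedge\eta,(g\xi)\wedge\eta\rangle .
\]
Since $\xi\in\Lambda(K^\perp)$, Lemma \ref{lem:proj} shows that the last product equals $\langle\xi,g\xi\rangle=\EE_\xi g$. For imaginary $z$, both $e^{\bar zh}\psi$ and $e^{-zg}\xi$ are unit vectors. Wedging with $\eta$ is a contraction by the same lemma, which gives $|F(z)|\le1$.
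\end{proof}

\begin{lemma}\label{lem:line}
Let $M=(\lambda\,\EE_\eta e^m)^{1/2}$. Then $|F(w)|\le M$ whenever $\re w=1/2$.
\end{lemma}

\begin{proof}
Fix such a $w$. For real $y$,
\[
G(\ii y,w)=\big\langle e^{-\ii yh}\psi,\ (e^{-\ii yg}\xi)\wedge(e^{(w-\ii y)m}\eta)\big\rangle .
\]
The vectors $e^{-\ii yh}\psi$ and $e^{-\ii yg}\xi$ have norm one. The vector $e^{(w-\ii y)m}\eta$ is supported on $\mathcal B(K)$ and has squared norm $\EE_\eta e^m$. By Definition \ref{def:lambda}, $|G(\ii y,w)|\le M$.

By \eqref{eq:potential}, the coefficient of $z$ in every exponent of \eqref{eq:G} is nonpositive. The entire function $z\mapsto G(z,w)$ is therefore bounded on the half-plane $\re z\ge0$. By the Phragm\'en--Lindel\"of principle, its bound $M$ on the boundary holds throughout that half-plane. It remains to take $z=w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
The function $F$ is a finite sum of exponentials with real exponents, so it is bounded on the strip $0\le\re z\le1/2$. By Lemmas \ref{lem:axis} and \ref{lem:line}, its modulus is at most $1$ on the left side of the strip and at most $M$ on the right side. The three lines theorem \cite[Chapter 12]{Ru} gives
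\[
\re F(x)\le|F(x)|\le M^{2x},\qquad0\le x\le\tfrac12 .
\]
The two outer expressions equal $1$ at $x=0$. Comparing their right derivatives there, we obtain
\[
\EE_\psi h-\EE_\xi g=F'(0)\le2\log M=\log\lambda+\log\EE_\eta e^m .\qedhere
\]
\end{proof}

\subsection{From the dual inequality to a coupling}
We use the following form of the Gibbs variational principle.

\begin{lemma}\label{lem:gibbs}
Let $\mu$ be a probability measure with full support on a finite set, let $m$ be a real function on this set, and let $c\ge0$. Then
\[
\inf_{\tau>0}\frac{c+\log\EE_\mu e^{\tau m}}\tau\le\max\big\{\EE_\rho m: D(\rho\,\|\,\mu)\le c\big\}.
\]
\end{lemma}

\begin{proof}
If $c=0$, the quotient tends to $\EE_\mu m$ as $\tau\to0$, and we take $\rho=\mu$. Suppose $c>0$. Let $\rho_\tau$ be the probability measure proportional to $e^{\tau m}\mu$. Its relative entropy
\[
D(\rho_\tau\,\|\,\mu)=\tau\,\EE_{\rho_\tau}m-\log\EE_\mu e^{\tau m}
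\]
is continuous in $\tau$ and vanishes at $\tau=0$. If it equals $c$ for some $\tau>0$, then the quotient at this $\tau$ equals $\EE_{\rho_\tau}m$, and the claim follows. Otherwise every $\rho_\tau$ satisfies the constraint. In that case both the quotient and $\EE_{\rho_\tau}m$ tend to $\max m$ as $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $\mathcal C$ be the set of probability measures $\pi$ on $\Omega$ with $D(\pi_B\,\|\,\mu_\eta)\le\log\lambda$. This set is compact and convex. It is nonempty, because $\lambda\ge1$ and every base of $K$ is disjoint from some set of size $r$. Consider the linear map which sends $\pi$ to the pair formed by the laws of $A$ and of $A\cup B$. We must show that $(\mu_\xi,\mu_\psi)$ lies in the image of $\mathcal C$.

Suppose that it does not. Strict separation of a point from a compact convex set gives real functions $g$ and $h$ such that
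\[
\EE_\psi h-\EE_\xi g>\max_{\pi\in\mathcal C}\EE_\pi\big[h(A\cup B)-g(A)\big].
\]
Define
\[
m(B)=\max_{A:\,(A,B)\in\Omega}\big(h(A\cup B)-g(A)\big).
\]
Membership in $\mathcal C$ constrains only the law of $B$, so we may choose $A$ to attain this maximum for each $B$. Therefore
\begin{equation}\label{eq:separate}
\EE_\psi h-\EE_\xi g>\max\big\{\EE_\rho m: D(\rho\,\|\,\mu_\eta)\le\log\lambda\big\}.
\end{equation}
On the other hand, $(\tau g,\tau h,\tau m)$ satisfies \eqref{eq:potential} for every $\tau>0$. Proposition \ref{prop:dual} gives
\[
\EE_\psi h-\EE_\xi g\le\inf_{\tau>0}\frac{\log\lambda+\log\EE_\eta e^{\tau m}}\tau .
\]
By Lemma \ref{lem:gibbs}, this contradicts \eqref{eq:separate}. Hence $\mathcal C$ contains an element of $\mathcal M(\xi,K)$, which proves the theorem.
\end{proof}

\end{document}
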